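\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{The classifying space of a Morse-Bott flow category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\de}{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ev}{ev}

\numberwithin{section}{part}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{abstract}
The classifying space of the flow category of a Morse-Bott function on a closed manifold is proved to be homeomorphic to the manifold whenever the iterated fibre products of the spaces of gradient lines are transverse. This extends the Cohen-Jones-Segal theorem from Morse-Smale pairs to every Morse-Bott function with a generic metric. No normal form is required of the metric, and the homeomorphism is equivariant under any compact Lie group of symmetries. Moreover, the transversality hypothesis holds if and only if the conclusion survives all $C^1$-small perturbations of the metric away from the critical levels. An example on the $3$-torus shows that pairwise transversality of the stable and unstable manifolds is not enough.
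\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Outline of the paper}

The \textit{flow category} $\C(f,g)$ of a Morse function $f$ on a closed Riemannian manifold $(M,g)$ was defined by Cohen, Jones and Segal in \cite{CJS1}. Its objects are the critical points and its morphisms are the broken gradient lines. The main assertion of \cite{CJS1} is that the classifying space $B\C(f,g)$ is \textit{homeomorphic} to $M$ when $(f,g)$ is Morse-Smale. The argument rests on an associative gluing of gradient lines, which was established later \cite{Qin,Wehrheim}; see \cite{CIN,Cohen,Fourel} for the completion of the proof.

The flow category also makes sense for a \textit{Morse-Bott} function, and it then has a manifold of objects \cite{CJS2}. This case cannot be avoided in the presence of a continuous group of symmetries. Morse-Bott flow categories have been used to recover the cohomology of $M$ \cite{AB,Zhou} and its stable homotopy type \cite{CK,Bonciocat}. We know of no proof that they recover $M$ itself.

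This paper settles the question. Call $(f,g)$ \textit{transverse} if all iterated fibre products of spaces of gradient lines are cut out transversally (Definition~\ref{transverse}). Three results are proved.
\begin{enumerate}
\item If $(f,g)$ is transverse, then $B\C(f,g)$ is homeomorphic to $M$. The natural map $B\C(f,g)\to M$ is even a uniform limit of homeomorphisms, which can be taken equivariant under any compact Lie group preserving $f$ and $g$ (Theorem~\ref{main}).
\item Transversality, which is a generic property of $g$, holds if and only if $B\C(f,g')$ is homeomorphic to $M$ for every $C^1$-small perturbation $g'$ of $g$ away from the critical levels (Theorem~\ref{iff}).
\item There is a Morse-Bott function on the $3$-torus, with a metric for which all stable and unstable manifolds are pairwise transverse, such that $B\C(f,g)$ has dimension at least $4$ (Theorem~\ref{example}).
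\end{enumerate}

Part~\ref{P2} fixes the definitions. Part~\ref{P3} shows that the trajectories between two regular levels form a manifold with corners. Part~\ref{P4} interpolates between $B\C(f,g)$ and $M$ by a family of compact spaces and constructs the homeomorphism by induction inside this family. Part~\ref{P5} studies perturbations of the metric.

\section{Warning}

The method of \cite{CJS1} is not available for Morse-Bott functions. It deforms a broken gradient line into unbroken ones \textit{with the same source and target}. Now consider a surface with a circle of maxima and a gradient line going from a point $m$ of this circle to an isolated saddle. Only two unbroken lines start from $m$, so no such deformation exists. The collars used below therefore move the endpoints, and no associativity is required of them.

The homotopy type of the classifying space is a different question. It is treated in \cite{CalleLiu} for Morse functions without transversality. In \cite{KN}, another category is attached to any analytic function, and it recovers the simple homotopy type of $M$.

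Several tools are classical. The boundary value problem of Section~\ref{onelevel} is that of Shilnikov and Deng \cite{Deng}. Giving a length to each break is the idea of the $W$-construction of Boardman and Vogt \cite{BV}, and a passage from cubes to simplices already occurs in \cite{CJS1}. Absorbing an external collar into an internal one is the device of \cite{Connelly}. The existence of transverse metrics is known \cite[Section~8]{Zhou}; a short proof is included because we need it in a particular space of metrics.

\part{Trajectory and flow category}\label{P2}

\section{Introduction}

Section~\ref{gradient} recalls the local structure of a Morse-Bott gradient flow and introduces the trajectories. Section~\ref{category} describes the points of the classifying space. Section~\ref{sectrans} defines transversality.

\section{Morse-Bott gradient flows}\label{gradient}

\subsection{Stable and unstable manifolds}

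\begin{nota}
Throughout the paper, $M$ is a closed smooth manifold of dimension $n$ with a smooth Riemannian metric $g$. The smooth function $f:M\to\R$ is {\rm Morse-Bott}: every component of its critical set $\Crit(f)$ is a submanifold, and the Hessian is nondegenerate in the normal directions. The critical values are $c_1>\dots>c_r$, and $A_i=\Crit(f)\cap f^{-1}(c_i)$. The flow of $V=-\nabla f$ is denoted by $\varphi_t$. Finally, $G$ is a compact Lie group, possibly trivial, acting smoothly on $M$ and preserving $f$ and $g$.
\end{nota}

A submanifold is allowed to have components of different dimensions.

\begin{thm}[\cite{Fenichel,HPS}, and the appendix of \cite{AB}]\label{normal}
The limits $\alpha(x)=\lim_{t\to-\infty}\varphi_t(x)$ and $\omega(x)=\lim_{t\to+\infty}\varphi_t(x)$ exist for every $x\in M$. The sets $W^u_i=\alpha^{-1}(A_i)$ and $W^s_i=\omega^{-1}(A_i)$ are smooth submanifolds, and $\alpha:W_i^u\to A_i$ and $\omega:W_i^s\to A_i$ are smooth submersions. Every critical point is the origin of smooth coordinates $w=(x,y,z)$ in which the flow is given by
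\begin{equation}\label{fenichel}
\dot x=(L_s+a_s(w))x,\qquad \dot y=(L_u+a_u(w))y,\qquad \dot z=a_0(w)(x,y).
\end{equation}
Here $-L_s$ and $L_u$ are diagonal matrices with positive diagonal entries, $a_s$ and $a_u$ are smooth matrix-valued functions vanishing at $0$, and $a_0$ is a smooth function with values in the bilinear maps.
\end{thm}

These are the Fenichel coordinates. The local stable and unstable manifolds are $\{y=0\}$ and $\{x=0\}$, and on them the maps $\omega$ and $\alpha$ are given by $z$.

\subsection{Trajectories}

\begin{defn}
A {\rm trajectory} is a continuous map $\gamma$ from a compact interval to $M$ such that $f(\gamma(h))=h$ for all $h$, and which is an integral curve of $\nabla f/|\nabla f|^2$ wherever it is not critical. Its set of {\rm breaks} $\Br(\gamma)$ is the set of indices $i$ such that $c_i$ is interior to the domain of $\gamma$ and $\gamma(c_i)$ is critical. It is {\rm maximal} if its upper end is a local maximum of $f$ and its lower end is a local minimum.
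\end{defn}

The trajectories with a given domain carry the topology of uniform convergence. For finitely many domains, we take the disjoint union.

\begin{prop}\label{compact}
The space of trajectories with a given domain is compact. The space $\T$ of maximal trajectories is compact, and every trajectory is a restriction of a maximal one.
\end{prop}

\begin{proof}
The Morse-Bott condition gives $|\nabla f|^2\geq c\min_i|f-c_i|$ for some $c>0$. The speed of a trajectory is thus bounded by a fixed integrable function of $h$. A uniform limit of trajectories is a trajectory, so Ascoli's theorem applies. The local maxima and the local minima form closed subsets of $\Crit(f)$, hence $\T$ is compact. A trajectory extends along its end orbits up to their limits. If its lower end is then not a local minimum, a nonconstant orbit starts from it and the trajectory extends further. The same holds at the upper end.
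\end{proof}

\section{The classifying space}\label{category}

\begin{defn}[\cite{CJS1,CJS2}]
The {\rm flow category} $\C=\C(f,g)$ is the category internal to topological spaces whose space of objects is $\Crit(f)$ and whose morphisms are the trajectories with two critical ends. The source is the upper end, the target is the lower end, and composition is concatenation. The {\rm classifying space} $B\C$ is the geometric realization of its nerve.
\end{defn}

\begin{nota}
Let $\Delta=\{t\in[0,1]^r:\sum_it_i=1\}$. For $t\in\Delta$, let $\langle t\rangle$ be the smallest interval containing every $c_i$ with $t_i>0$. Let $D\subset\T\times\Delta$ be the compact set of pairs $(\gamma,t)$ such that $\gamma(c_i)$ is defined and critical whenever $t_i>0$.
\end{nota}

\begin{prop}\label{points}
The space $B\C$ is compact Hausdorff. It is the quotient of $D$ in which $(\gamma,t)$ and $(\gamma',t')$ are identified if and only if $t=t'$ and $\gamma=\gamma'$ on $\langle t\rangle$.
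\end{prop}

\begin{proof}
The identities form an open and closed set of morphisms, and a composite of non-identities is never an identity. So $B\C$ is obtained from the compact space $\bigsqcup_{k<r}\C_k\times\Delta^k$ by the face relations alone, where $\C_k$ is the space of chains of $k$ non-identity morphisms.

A point of this space consists of a morphism $\gamma$, a set $K$ of $k+1$ indices at which $\gamma$ is critical, including those of its ends, and a point $t\in\Delta$ supported in $K$. The face relations generate the relation of the statement. This relation is closed, since $\langle t\rangle$ can only shrink in the limit. Hence $B\C$ is compact Hausdorff.

Restriction of trajectories defines a map $D\to B\C$. It is onto by Proposition~\ref{compact}. It is continuous on each of the finitely many closed sets where $\gamma$ is critical at the indices of a given $K$ and $t$ is supported in $K$. It is therefore a quotient map.
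\end{proof}

\begin{defn}
The {\rm evaluation map} $\ev:B\C\to M$ sends the class of $(\gamma,t)$ to $\gamma(\sum_it_ic_i)$.
\end{defn}

\section{Transversality}\label{sectrans}

\begin{defn}\label{transverse}
The pair $(f,g)$ is {\rm transverse} if, for all $k\geq1$ and all $i_0<\dots<i_k$, the inclusion
\[
W^u_{i_0}\times\prod_{0<l<k}\bigl(W^s_{i_l}\times_{A_{i_l}}W^u_{i_l}\bigr)\times W^s_{i_k}\subset (M\times M)^k
\]
is transverse to the product of the $k$ diagonals.
\end{defn}

The case $k=1$ says that $W_i^u$ and $W_j^s$ are transverse. The other cases say that the iterated fibre products of the manifolds $W_i^u\cap W_j^s$ over the critical manifolds are transverse.

A point of intersection is a sequence $(x_1,\dots,x_k)$ with $x_l\in W^u_{i_{l-1}}\cap W^s_{i_l}$ and $\omega(x_l)=\alpha(x_{l+1})$. The orbits of the $x_l$ form a morphism. Transversality fails at this point if and only if there are covectors $\lambda_l\in T^*_{x_l}M$, not all zero, such that:
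\begin{enumerate}
\item[(a)] $\lambda_1$ vanishes on $TW^u_{i_0}$ and $\lambda_k$ vanishes on $TW^s_{i_k}$;
\item[(b)] for $0<l<k$, one has $\lambda_l(v)=\lambda_{l+1}(v')$ whenever $v\in T_{x_l}W^s_{i_l}$ and $v'\in T_{x_{l+1}}W^u_{i_l}$ satisfy $d\omega(v)=d\alpha(v')$.
\end{enumerate}
Such a family is called an \textit{obstruction} along the morphism. These conditions imply that $\lambda_l(V)=0$, and they are preserved when $\lambda_l$ is transported by the flow. So $\lambda_l$ may be regarded as a covector on any regular level met by the orbit of $x_l$.

If $\lambda_1=0$, then $\lambda_2$ vanishes on $TW^u_{i_1}$, because $d\omega$ is onto. The first orbit can then be discarded, and likewise at the other end. So if $(f,g)$ is not transverse, there is an obstruction with $\lambda_1\neq0$ and $\lambda_k\neq0$. Conversely, an obstruction extends by zero to any longer morphism.

\begin{prop}\label{cases}
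The pair $(f,g)$ is transverse in each of the following cases.
\begin{enumerate}
\item It is {\rm Morse-Bott-Smale}: $\alpha^{-1}(m)$ is transverse to $W^s_j$ for every critical point $m$ and every $j$. This includes the Morse-Smale pairs.
\item The set $\Crit(f)$ is a finite union of $G$-orbits, and $W_i^u$ is transverse to $W_j^s$ for all $i,j$.
\end{enumerate}
\end{prop}

\begin{proof}
The last covector of an obstruction vanishes on $TW^s_{i_k}$ and on the kernel of $d\alpha$. It is thus zero in the first case. In the second case, let $x\in W^u_i\cap W^s_j$. Then $T_xW_i^u=\ker d\alpha+T_x(Gx)$ and $T_x(Gx)\subset T_xW^s_j$, so the pair is Morse-Bott-Smale.
\end{proof}

Some Morse-Bott functions admit no Morse-Bott-Smale metric \cite{Latschev}, whereas all of them admit transverse metrics (Proposition~\ref{generic}).

\section{Conclusion}

The map $\ev$ is in general far from injective: a simplex given by a broken trajectory is sent onto an arc. To replace it by a homeomorphism, we need to know the trajectories near a broken one.

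\part{Trajectories between two regular levels}\label{P3}

\section{Introduction}

Section~\ref{onelevel} treats the crossing of one critical level, for an arbitrary metric. Section~\ref{several} uses transversality to cross several of them.

\section{Crossing one critical level}\label{onelevel}

\begin{nota}
Fix $\delta>0$ with $2\delta<c_i-c_{i+1}$ for all $i<r$. Let $N_i^\pm=f^{-1}(c_i\pm\delta)$. The flow induces a diffeomorphism $\psi_i:N_i^-\to N_{i+1}^+$, called the {\rm holonomy}. Let $P_i$ be the space of trajectories with domain $[c_i-\delta,c_i+\delta]$, and let $e_i^\pm:P_i\to N_i^\pm$ be the two endpoint maps. If $\gamma\in P_i$ is unbroken, let $\tau_i(\gamma)=1/T$, where $\varphi_T(e_i^+\gamma)=e_i^-\gamma$. If it is broken, let $\tau_i(\gamma)=0$.
\end{nota}

\begin{lem}\label{bvp}
Consider the system \eqref{fenichel}. There is $\rho>0$ with the following properties.
\begin{enumerate}
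\item For $T>1$ and $|\xi|,|\eta|,|\zeta|<\rho$, there is a distinguished solution on $[0,T]$ with $x(0)=\xi$, $y(T)=\eta$ and $z(0)=\zeta$. Every solution on $[0,T]$ which stays in the box $\{|x|,|y|,|z|<\rho\}$ is distinguished.
\item The quantities $\bar x=x(T)$, $\bar y=y(0)$ and $\bar z=z(T)-\zeta$ are smooth functions of $(\xi,\eta,\zeta,1/T)$, and they extend smoothly by zero to $1/T=0$.
\item A forward half-orbit contained in the box lies in $\{y=0\}$, and a backward half-orbit contained in the box lies in $\{x=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\mu>0$ such that the diagonal entries of $-L_s$ and $L_u$ are at least $2\mu$. Equip the continuous maps $w=(x,y,z)$ on $[0,T]$ with the norm
\[
\|w\|=\sup_t\max\bigl(e^{\mu t}|x(t)|,\;e^{\mu(T-t)}|y(t)|,\;|z(t)|\bigr).
\]
The boundary value problem is the equation $w=w_0+\mathcal{K}(w)$, where $w_0(t)=(e^{tL_s}\xi,e^{(t-T)L_u}\eta,\zeta)$ and the three components of $\mathcal{K}(w)(t)$ are
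\[
\int_0^te^{(t-v)L_s}a_s(w)x\,dv,\qquad-\int_t^Te^{(t-v)L_u}a_u(w)y\,dv,\qquad\int_0^ta_0(w)(x,y)\,dv.
\]
The norm dominates the supremum norm. So on a fixed small ball, the maps $w\mapsto a_*\circ w$ are smooth with values in the bounded functions, and each of their derivatives is bounded independently of $T$. The three integrals are multilinear in $(a_s\circ w,x)$, in $(a_u\circ w,y)$ and in $(a_0\circ w,x,y)$. Their norms are at most $1/\mu$, $1/\mu$ and $Te^{-\mu T}$.

Hence $\mathcal{K}$ is smooth, with bounds independent of $T$ on each derivative, and $\mathcal{K}(0)=0$ and $D\mathcal{K}(0)=0$. Choose $\rho$, independent of $T$, so that $\|D\mathcal{K}\|\leq1/2$ on the closed ball of radius $2\rho$. Since $\|w_0\|<\rho$, the equation has exactly one solution in this ball, and it lies in the interior. This is the distinguished solution.

By the implicit function theorem, it is smooth in $(\xi,\eta,\zeta)$, and the norm of each derivative is bounded independently of $T$. After rescaling time to $[0,1]$, the same theorem shows that it is smooth in $(\xi,\eta,\zeta,T)$. It follows that $\bar x$, $\bar y$, $\bar z$ and all their derivatives in $(\xi,\eta,\zeta)$ are $O(Te^{-\mu T})$.

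Decrease $\rho$ so that $\frac{d}{dt}|x|\leq-\mu|x|$ and $\frac{d}{dt}|y|\geq\mu|y|$ in the box. A solution staying in the box then has norm less than $\rho$. This proves (1), and (3) as well.

It remains to estimate the derivatives in $T$. A distinguished solution, continued to a nearby time $T'$, is the distinguished solution for $(\xi,y(T'),\zeta,T')$. Differentiate this fact at $T'=T$. With $\bar w=(\bar x,\eta,\zeta+\bar z)$ and $\nu=(L_u+a_u(\bar w))\eta$, one obtains
\begin{align*}
\de_T\bar x&=-\de_\eta\bar x\cdot \nu+(L_s+a_s(\bar w))\bar x,\\
\de_T\bar y&=-\de_\eta\bar y\cdot \nu,\\
\de_T\bar z&=-\de_\eta\bar z\cdot \nu+a_0(\bar w)(\bar x,\eta).
\end{align*}
By induction on the number of derivatives in $T$, all partial derivatives of $\bar x,\bar y,\bar z$ are $O(Te^{-\mu T})$. In the variable $1/T$, they therefore all tend uniformly to zero at $1/T=0$. This proves (2).
\end{proof}

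\begin{prop}\label{local}
The map $(e_i^+,e_i^-,\tau_i)$ is a homeomorphism from $P_i$ onto a compact smooth submanifold with boundary of $N_i^+\times N_i^-\times[0,\infty)$, of dimension $n-1$. Its boundary is
\[
\de P_i=\{\tau_i=0\}=(W^s_i\cap N_i^+)\times_{A_i}(W^u_i\cap N_i^-),
\]
and $d\tau_i$ does not vanish along the boundary.
\end{prop}

\begin{proof}
The function $\tau_i$ is continuous, because the time needed to pass close to a zero of $V$ tends to infinity. The map is injective and $P_i$ is compact, so it is an embedding. The unbroken trajectories form the graph of a smooth map on an open subset of $N_i^+$.

Let $\gamma_0$ be broken at $m$, and use the coordinates \eqref{fenichel} at $m$. Decreasing $\delta$ changes the endpoints by diffeomorphisms of the levels. It changes $\tau_i$ into $\tau_i/(1-\theta\tau_i)$, where $\theta$ is a smooth function of the endpoints. For this local question we may thus assume that $\gamma_0$ lies in the box of Lemma~\ref{bvp}.

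By that lemma, the points
\[
\bigl((\xi,\bar y,\zeta),\ (\bar x,\eta,\zeta+\bar z),\ \tau\bigr),\qquad \tau=1/T\in[0,1),
\]
form a smooth submanifold with boundary $\Gamma$ of $M\times M\times[0,1)$, with coordinates $(\xi,\eta,\zeta,\tau)$. Every trajectory close to $\gamma_0$ stays in the box. So near $\gamma_0$, the image of $P_i$ is the subset of $\Gamma$ where $f$ takes the values $c_i+\delta$ and $c_i-\delta$ on the two factors.

On $\tau=0$, these two functions are $f(\xi,0,\zeta)$ and $f(0,\eta,\zeta)$. At $\gamma_0$, the first has nonzero derivative in $\xi$ and the second in $\eta$, since $df(V)<0$ at both endpoints. So their differentials are independent on $\de\Gamma$, and the result follows.
\end{proof}

\section{Crossing several critical levels}\label{several}

\begin{nota}
For $p\leq q$, let $\T[p,q]$ be the space of trajectories with domain $[c_q-\delta,c_p+\delta]$.
\end{nota}

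This space is the inverse image of the product of the graphs of the $\psi_i$ by the map
\begin{equation}\label{match}
\prod_{p\leq i\leq q}P_i\longrightarrow\prod_{p\leq i<q}(N_i^-\times N_{i+1}^+),\qquad(\gamma_i)\longmapsto(e_i^-\gamma_i,e_{i+1}^+\gamma_{i+1}).
\end{equation}

\begin{defn}
Let $\gamma\in\T[p,q]$. Put $Q_i=\de P_i$ if $i\in\Br(\gamma)$, and $Q_i=P_i\setminus\de P_i$ otherwise. The trajectory $\gamma$ is {\rm regular} if the restriction of \eqref{match} to $\prod_iQ_i$ is transverse at $\gamma$ to the product of the graphs.
\end{defn}

\begin{prop}\label{regular}
A trajectory of $\T[p,q]$ fails to be regular if and only if there is an obstruction along its part between its first and last breaks. The pair $(f,g)$ is transverse if and only if all trajectories of all $\T[p,q]$ are regular.
\end{prop}

\begin{proof}
Identify $N_i^-$ with $N_{i+1}^+$ by $\psi_i$. Regularity fails exactly when there are covectors $\lambda_i$ on $N_i^-$ at the points of $\gamma$, for $p\leq i<q$ and not all zero, such that
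\[
(e_i^+)^*\lambda_{i-1}=(e_i^-)^*\lambda_i\quad\text{on }TQ_i\qquad(p\leq i\leq q).
\]
Here $\lambda_{p-1}=\lambda_q=0$ by convention. At an unbroken level, this says that $\lambda_i$ is the transport of $\lambda_{i-1}$ by the flow. In particular, the covectors vanish above the first break and below the last one. At these two breaks the equation becomes condition (a), and at the other breaks it is condition (b). This is the first assertion.

If $(f,g)$ is not transverse, take an obstruction whose first and last covectors are nonzero. By (a), the manifolds $W^u_{i_0}$ and $W^s_{i_k}$ have positive codimension along the first and last orbits. So the source of the morphism is not a local maximum and its target is not a local minimum. The morphism then extends to a trajectory of $\T[i_0,i_k]$, which is not regular.
\end{proof}

\begin{cor}\label{corners}
Assume that $(f,g)$ is transverse, and let $p\leq j\leq q$. Let $H_i\subset\T[p,q]$ be the set of trajectories broken at $i$. There is a $G$-equivariant open embedding $k:H_j\times[0,1)\to\T[p,q]$ such that $k(\gamma,0)=\gamma$ and such that, for $i\neq j$, one has $k(\gamma,s)\in H_i$ if and only if $\gamma\in H_i$.
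\end{cor}

\begin{proof}
By Propositions~\ref{local} and~\ref{regular}, $\T[p,q]$ is a compact smooth $G$-manifold with corners. Near a point $\gamma$, the functions $\tau_i$ with $i\in\Br(\gamma)$ are the corner coordinates of a chart.

In such a chart at a point of $H_j$, the field $\de/\de\tau_j$ is tangent to every $H_i$ with $i\neq j$. Use a partition of unity and average over $G$. This gives an invariant field $Y$ near $H_j$ which is tangent to these faces and satisfies $d\tau_j(Y)=1$. For small $\varepsilon$, its flow identifies $H_j\times[0,\varepsilon)$ with $\{\tau_j<\varepsilon\}$. It remains to rescale the interval.
\end{proof}

\section{Conclusion}

Corollary~\ref{corners} is the only consequence of transversality used in the construction of the homeomorphism. The collars for different $p$, $q$ and $j$ are chosen independently of one another.

\part{Comparing the classifying space and the manifold}\label{P4}

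\section{Introduction}

A point of $B\C$ can be described as a trajectory with a marked height and a length in $[0,1]$ at each break. Everything beyond a break of length $1$ is forgotten. A point of $M$ has the same description, except that everything beyond \textit{any} break is forgotten.

Section~\ref{spaces} defines intermediate spaces $B(I,J)$. The breaks in $J$ have a length, and the breaks in $I$ never cause anything to be forgotten. Section~\ref{extreme} identifies $M$ and $B\C$ among them. Sections~\ref{seccollar} and~\ref{remove} remove the lengths one at a time. Removing the length at $j$ requires a collar in the space where $j$ has been moved from $J$ to $I$, which is why the induction involves all pairs $(I,J)$.

\section{The spaces $B(I,J)$}\label{spaces}

In this part, $I$ and $J$ are disjoint subsets of $\{1,\dots,r\}$.

\begin{nota}
Let $E(J)$ be the compact metrizable space of triples $(\gamma,h,\sigma)$ where $\gamma\in\T$, where $h$ belongs to the domain of $\gamma$, and where $\sigma\in[0,1]^J$ satisfies $\sigma_j=0$ for $j\notin\Br(\gamma)$.
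\end{nota}

\begin{defn}
A critical value $c_l$ is an {\rm $(I,J)$-wall} of $(\gamma,h,\sigma)\in E(J)$ in each of the following cases:
\begin{enumerate}
\item $c_l$ is an end of the domain of $\gamma$;
\item $l\in\Br(\gamma)$ and $l\notin I\cup J$;
\item $l\in J$ and $\sigma_l=1$.
\end{enumerate}
The {\rm window} of the triple is $\{h\}$ if $h$ is a wall. Otherwise it is the closed interval between the two consecutive walls which surround $h$.
\end{defn}

\begin{defn}
Two triples of $E(J)$ are {\rm $(I,J)$-equivalent} if they have the same $h$, the same window, the same restriction of $\gamma$ to the window, and the same $\sigma_j$ for every $c_j$ interior to the window. The quotient space is denoted by $B(I,J)$.
\end{defn}

\begin{prop}
The space $B(I,J)$ is a compact metrizable $G$-space.
\end{prop}

\begin{proof}
It suffices to see that the relation is closed. Consider two convergent sequences of triples which are termwise equivalent. We may assume that their common window $[u,v]$ is constant. Having a given wall is a closed condition, so $u$ and $v$ are walls of both limits. The limits have the same $h\in[u,v]$, the same trajectory on $[u,v]$ and the same lengths inside $[u,v]$. They have therefore the same walls in $[u,v]$, and they are equivalent.
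\end{proof}

\begin{nota}
Let $X(I,J)\subset B(I,J)$ be the set of points whose window contains $c_i$ in its interior for every $i\in I$. For $i\in I$, the {\rm face} $F_i\subset X(I,J)$ is the closed subset where $i\in\Br(\gamma)$.
\end{nota}

The value $c_i$ is interior to the window if and only if the closed interval between $h$ and $c_i$ contains no wall. So $X(I,J)$ is open in $B(I,J)$. Notice that $X(\varnothing,J)=B(\varnothing,J)$.

Let $J'\subset J$. Forgetting the lengths in $J\setminus J'$ can only add walls, and the new walls inside the window are determined by the restriction of $\gamma$ to it. This defines a continuous map
\[
\pi:B(I,J)\longrightarrow B(I,J'),
\]
which never enlarges a window. In the same way, for $j\notin I\cup J$, the identity of $E(J)$ induces a continuous map $B(I\cup\{j\},J)\to B(I,J)$.

\section{The two extreme cases}\label{extreme}

\begin{nota}
For $t\in\Delta$, let
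\[
R_i^+(t)=\sum_{l<i}t_l(c_l-c_i),\qquad R_i^-(t)=\sum_{l>i}t_l(c_i-c_l),\qquad R_i=\min(R_i^+,R_i^-).
\]
\end{nota}

\begin{lem}\label{cube}
Let $p\leq q$. Let $h\in[c_q,c_p]$ and $\sigma_p,\dots,\sigma_q\in[0,1]$ with $\sigma_p=\sigma_q=1$. There is a unique $t\in\Delta$ supported in $\{p,\dots,q\}$ such that
\begin{equation}\label{lengths}
\sum_lt_lc_l=h,\qquad(1-\sigma_i)t_i=\sigma_iR_i(t)\quad(p\leq i\leq q).
\end{equation}
It depends continuously on $(h,\sigma)$. Let $[c_{q'},c_{p'}]$ be the smallest interval containing $h$ with $\sigma_{p'}=\sigma_{q'}=1$. Then $\langle t\rangle=[c_{q'},c_{p'}]$, and
\begin{equation}\label{inverse}
\sigma_i=\frac{t_i}{t_i+R_i(t)}\qquad(p'<i<q').
\end{equation}
The point $t$ depends only on $h$, $p'$, $q'$ and the $\sigma_i$ with $p'<i<q'$.
\end{lem}

\begin{proof}
The first equation gives $R_i^+-R_i^-=h-c_i$. So $R_i=R_i^+$ if $c_i\geq h$, and $R_i=R_i^-$ if $c_i\leq h$. The equations of index $p'$ and $q'$ then say that $t$ is supported in $\{p',\dots,q'\}$. In that case the equations of index $i<p'$ or $i>q'$ hold automatically. If $p'=q'$, the solution is the corresponding vertex of $\Delta$.

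Otherwise $c_{q'}<h<c_{p'}$, and $\sigma_i<1$ for $p'<i<q'$. For $i>p'$ and $c_i\geq h$, the equations $t_i=\sigma_iR_i^+(t)/(1-\sigma_i)$ determine the $t_i$ successively as nonnegative multiples of $t_{p'}$. For $c_i<h$, the $t_i$ are likewise determined as nonnegative multiples of $t_{q'}$. The equation $\sum_lt_l(c_l-h)=0$ then prescribes a positive ratio $t_{p'}/t_{q'}$, and $\sum_lt_l=1$ fixes the scale.

There is thus exactly one solution, and $t_{p'},t_{q'}>0$. In particular $R_i(t)>0$ for $p'<i<q'$, which gives \eqref{inverse}. Finally, the map $(h,\sigma)\mapsto t$ has a closed graph and a compact target, so it is continuous.
\end{proof}

\begin{prop}\label{ends}
There are $G$-equivariant homeomorphisms
\[
B(\varnothing,\varnothing)\cong M,\qquad B(\varnothing,\{1,\dots,r\})\cong B\C.
\]
Under them, $\pi$ becomes $\ev$, the function $h$ becomes $f$ and $f\circ\ev$ respectively, and the points whose window is a singleton become the critical points.
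\end{prop}

\begin{proof}
Let $I=J=\varnothing$. The window of $(\gamma,h)$ is $\{h\}$ if $\gamma(h)$ is critical. Otherwise, the restriction of $\gamma$ to the window is the closure of the orbit of $\gamma(h)$. So $(\gamma,h)\mapsto\gamma(h)$ induces a continuous bijection onto $M$.

Let $J=\{1,\dots,r\}$. Given a triple of $E(J)$, give the value $1$ to $\sigma$ at the two ends of the domain of $\gamma$, and let $t$ be the solution of \eqref{lengths}. Then $\langle t\rangle$ is the window. If $t_i>0$, then $c_i$ is a wall or $\sigma_i>0$, so $\gamma(c_i)$ is critical. We obtain a continuous map $E(J)\to D$.

This map is onto. Indeed, let $(\gamma,t)\in D$. Take $h=\sum_lt_lc_l$. Take the lengths \eqref{inverse} inside $\langle t\rangle$, the length $1$ at each end of $\langle t\rangle$ which is a break, and the length $0$ elsewhere. Then \eqref{lengths} holds.

By Lemma~\ref{cube} and Proposition~\ref{points}, two triples are equivalent if and only if their images in $B\C$ are equal. This gives the second continuous bijection. Both bijections are homeomorphisms by compactness, and the other assertions are clear.
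\end{proof}

\section{Collars}\label{seccollar}

From now on in this part, $(f,g)$ is transverse.

\begin{defn}
Let $j\in I$. A {\rm collar} of $F_j$ in $X(I,J)$ is a $G$-equivariant open embedding $k:F_j\times[0,1)\to X(I,J)$ such that $k(x,0)=x$ and $h(k(x,s))=h(x)$, and such that $k(x,s)\in F_i$ if and only if $x\in F_i$, for every $i\in I\setminus\{j\}$.
\end{defn}

\begin{prop}\label{base}
For every $j\in I$, the face $F_j$ has a collar in $X(I,\varnothing)$.
\end{prop}

\begin{proof}
Let $p=\min I$ and $q=\max I$. Let $\Omega\subset\T[p,q]\times\R$ be the set of pairs $(\gamma,h)$ such that $\Br(\gamma)\subset I$ and
\[
f\bigl(\omega(\gamma(c_q-\delta))\bigr)<h<f\bigl(\alpha(\gamma(c_p+\delta))\bigr).
\]
These inequalities say that the orbit of the lower end goes below $h$ and that the orbit of the upper end goes above $h$. So $\Omega$ is open.

If $(\gamma,h)\in\Omega$, every maximal extension of $\gamma$ has as window the interval between the two bounds above, and all these extensions agree on it. So restriction of trajectories is a continuous bijection $X(I,\varnothing)\to\Omega$. Its inverse is continuous. Indeed, given a convergent sequence in $\Omega$, choose maximal extensions. Every limit point of these extensions in the compact space $\T$ extends the limit of the sequence.

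Corollary~\ref{corners} identifies $(H_j\times\R)\times[0,1)$ with an open subset of $\T[p,q]\times\R$. Equip it with the product of an invariant metric on $H_j\times\R$ and the usual metric on $[0,1)$. For $x\in F_j=(H_j\times\R)\cap\Omega$, let $\varepsilon(x)>0$ be the minimum of $1$ and of the distance from $(x,0)$ to the complement of $\Omega$. Then $(x,s)\mapsto(x,s\varepsilon(x))$ is a collar.
\end{proof}

\section{Removing the lengths}\label{remove}

\subsection{Removing one length}

\begin{prop}\label{step}
Let $j\in J$ and $J'=J\setminus\{j\}$. Assume that $F_j$ has a collar in $X(I\cup\{j\},J')$. Then $\pi:B(I,J)\to B(I,J')$ is a uniform limit of continuous $G$-equivariant maps $\Phi$ such that:
\begin{enumerate}
\item $\Phi$ restricts to a homeomorphism $X(I,J)\to X(I,J')$ which preserves $h$ and maps $F_i$ onto $F_i$ for every $i\in I$;
\item $\Phi=\pi$ on the points whose window is a singleton.
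\end{enumerate}
\end{prop}

\begin{proof}
Write $B'=B(I\cup\{j\},J')$, $U=X(I\cup\{j\},J')$ and $F=F_j\subset U$. Let $\beta:B'\to B(I,J')$ be the natural map. Let $\kappa:E(J)\to B'$ be the map which forgets $\sigma_j$ and passes to the quotient. Then $\beta\circ\kappa$ induces $\pi$.

\medskip\noindent\textit{Step 1: a thin collar.}
Choose an invariant metric $d$ on $B'$, and put $\ell(y)=\min(1,d(y,B'\setminus U))$. Fix $0<\eta<1/2$, and let $k$ be the given collar. A partition of unity gives a continuous function $\varepsilon:F\to(0,1)$ such that $d(k(x,s),x)\leq\eta\,\ell(x)$ for $s\leq\varepsilon(x)$. Averaging over $G$, we may take $\varepsilon$ invariant.

Replace $k(x,s)$ by $k(x,s\varepsilon(x))$. The collar now extends to an embedding of $F\times[0,1]$, and
\begin{equation}\label{thin}
d(k(x,s),x)\leq\eta\,\ell(x)\qquad(x\in F,\ 0\leq s\leq1).
\end{equation}
The image $k(F\times[0,1])$ is closed in $U$. Indeed, suppose that $k(x_\nu,s_\nu)$ tends to $y\in U$. We may assume that $x_\nu\to x\in B'$ and $s_\nu\to s$. If $x\notin U$, then \eqref{thin} gives $y=x$, which is absurd. So $x\in F$ and $y=k(x,s)$.

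\medskip\noindent\textit{Step 2: absorbing the length.}
Let $\widehat B$ be the set of pairs $(y,\sigma)\in B'\times[0,1]$ such that $\sigma=0$ whenever $y\in U\setminus F$. Define $\Theta:\widehat B\to B'$ by
\begin{align*}
\Theta(x,\sigma)&=k\bigl(x,\tfrac{1-\sigma}2\bigr)&&\text{for }x\in F,\\
\Theta(k(x,s),0)&=k\bigl(x,\tfrac{1+s}2\bigr)&&\text{for }x\in F,\ 0\leq s\leq1,\\
\Theta(y,\sigma)&=y&&\text{for }y\notin k(F\times[0,1)).
\end{align*}
Over the open set $U$, these formulas are given on three closed sets and agree on the overlaps. So $\Theta$ is continuous there. By \eqref{thin}, one has $\ell(x)\leq2\ell(k(x,s))$, and therefore
\begin{equation}\label{small}
d(\Theta(y,\sigma),y)\leq4\eta\,\ell(y)
\end{equation}
on $\widehat B$. This gives the continuity at the remaining points.

The map $\Theta$ is equivariant and preserves $h$. Over $U$, it preserves membership of each $F_i$ with $i\in I$. It satisfies $\Theta(y,1)=y$, and it restricts to a bijection
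\begin{equation}\label{bij}
\{(y,\sigma)\in\widehat B:y\in U,\ \sigma<1\}\longrightarrow U\setminus F.
\end{equation}

\medskip\noindent\textit{Step 3: the map $\Phi$.}
For $w=(\gamma,h,\sigma)\in E(J)$, the pair $(\kappa(w),\sigma_j)$ lies in $\widehat B$. Put
\[
\widetilde\Phi(w)=\beta\bigl(\Theta(\kappa(w),\sigma_j)\bigr).
\]
Let $S\subset X(I,J)$ and $S'\subset X(I,J')$ be the sets of points whose window contains $c_j$ in its interior.

The $(I,J)$-walls of $w$ are its $(I\cup\{j\},J')$-walls, together with $c_j$ if $\sigma_j=1$. So the class of $w$ lies in $S$ if and only if $\kappa(w)\in U$ and $\sigma_j<1$. Moreover, $w\mapsto(\kappa(w),\sigma_j)$ induces a bijection from $S$ onto the source of \eqref{bij}. If the class of $w$ is not in $S$, then $\kappa(w)\notin U$ or $\sigma_j=1$. In both cases $\widetilde\Phi(w)=\beta(\kappa(w))$.

Hence $\widetilde\Phi$ is constant on equivalence classes. It induces a continuous equivariant map $\Phi:B(I,J)\to B(I,J')$ which is equal to $\pi$ outside $S$. This gives (2). By \eqref{small} and the uniform continuity of $\beta$, the map $\Phi$ tends uniformly to $\pi$ as $\eta\to0$.

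\medskip\noindent\textit{Step 4: bijectivity.}
A trajectory which is not broken at $j$ has the same walls for $(I\cup\{j\},J')$ and for $(I,J')$. So $\beta$ maps $U\setminus F$ bijectively onto $S'$. By \eqref{bij}, the map $\Phi$ is then a bijection from $S$ to $S'$.

On $X(I,J)\setminus S$, the value $c_j$ is not interior to the window. So $\Phi=\pi$ changes neither the window nor the data in it, and it maps $X(I,J)\setminus S$ injectively to $X(I,J')\setminus S'$. It is onto: given a representative of a point of $X(I,J')\setminus S'$, set $\sigma_j=1$ if $j\in\Br(\gamma)$ and $\sigma_j=0$ otherwise, which leaves the walls unchanged.

Outside $X(I,J)$, one has $\Phi=\pi$, and $\pi$ does not enlarge windows. Therefore $\Phi^{-1}(X(I,J'))=X(I,J)$. Now $\Phi$ is a closed map, and a closed map remains closed over any subset of its target. So the continuous bijection $X(I,J)\to X(I,J')$ is a homeomorphism. It preserves $h$ and the faces by Step 2.
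\end{proof}

\subsection{The homeomorphism}

\begin{prop}\label{induction}
For all disjoint $I$ and $J$ and every $i\in I$, the face $F_i$ has a collar in $X(I,J)$.
\end{prop}

\begin{proof}
We argue by induction on the cardinality of $J$, for all $I$ at once. The case $J=\varnothing$ is Proposition~\ref{base}. Let $j\in J$ and $J'=J\setminus\{j\}$. The induction hypothesis for $(I\cup\{j\},J')$ allows us to apply Proposition~\ref{step}. The induction hypothesis for $(I,J')$ gives a collar of $F_i$ in $X(I,J')$. The homeomorphism of Proposition~\ref{step} transports it to $X(I,J)$.
\end{proof}

\begin{thm}\label{main}
Let $f$ be a Morse-Bott function on a closed Riemannian manifold $(M,g)$ such that $(f,g)$ is transverse. Let $G$ be a compact Lie group acting smoothly on $M$ and preserving $f$ and $g$. Then there is a $G$-equivariant homeomorphism
\[
\Phi:B\C(f,g)\longrightarrow M.
\]
It can be chosen to be the identity on $\Crit(f)$, to satisfy $f\circ\Phi=f\circ\ev$, and to be arbitrarily close to $\ev$.
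\end{thm}

\begin{proof}
By Proposition~\ref{ends}, the map $\ev$ is the composite of the maps
\[
\pi:B(\varnothing,\{1,\dots,j\})\longrightarrow B(\varnothing,\{1,\dots,j-1\}),\qquad 1\leq j\leq r.
\]
By Propositions~\ref{induction} and~\ref{step}, each of them is a uniform limit of equivariant homeomorphisms which preserve $h$ and agree with $\pi$ on the critical points. All the spaces are compact and metrizable, so the composites of these homeomorphisms converge uniformly to $\ev$.
\end{proof}

\begin{cor}
The conclusion of Theorem~\ref{main} holds for every Morse-Bott-Smale pair. It also holds when $\Crit(f)$ is a finite union of $G$-orbits whose stable and unstable manifolds are pairwise transverse.
\end{cor}

\begin{proof}
Apply Proposition~\ref{cases}.
\end{proof}

\section{Conclusion}

The flow category of a transverse pair, with its $G$-action, determines the $G$-manifold $M$ up to equivariant homeomorphism. For Morse functions, this also gives a proof of the theorem of \cite{CJS1} which does not use associative gluing.

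\part{Application: perturbations of the metric}\label{P5}

\section{Introduction}

In this part $G$ is trivial. Section~\ref{secgeneric} shows that Theorem~\ref{main} applies to every Morse-Bott function. Sections~\ref{seciff} and~\ref{secexample} examine the necessity of its hypothesis.

\section{Generic metrics}\label{secgeneric}

\begin{nota}
Let $\G$ be the set of smooth metrics which coincide with $g$ on $f^{-1}([c_i-\delta,c_i+\delta])$ for every $i$.
\end{nota}

The manifolds $P_i$ and the map \eqref{match} are the same for all metrics of $\G$. Only the holonomies vary.

\begin{lem}\label{realize}
Let $i<r$. Let $(Y_s)_{0\leq s\leq1}$ be a smooth time-dependent vector field on $N_i^-$ which vanishes for $s$ near $0$ and $1$, and let $\chi$ be its time-one map. If $Y$ is small enough, there is a metric $g_Y\in\G$ for which $\psi_i$ is replaced by $\psi_i\circ\chi$, and which differs from $g$ only between $N_i^-$ and $N_{i+1}^+$. If $Y\to0$ in the $C^k$ topology, then $g_Y\to g$ in the $C^k$ topology.
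\end{lem}

\begin{proof}
Use the orbits to identify the region between the two levels with $N_i^-\times[0,1]$, the coordinate $s$ being an affine function of $f$. Then $V=a\,\de_s$ with $a>0$. The field $Z=aY_s$ satisfies $df(Z)=0$. Add $(Z\otimes V+V\otimes Z)/|V|^2$ to the metric dual to $g$. The result is positive definite for small $Y$, and the new negative gradient is $V+Z=a(\de_s+Y_s)$.
\end{proof}

\begin{prop}\label{generic}
The set of $g'\in\G$ such that $(f,g')$ is transverse is open for the $C^1$ topology and dense for the $C^\infty$ topology.
\end{prop}

\begin{proof}
By Proposition~\ref{regular}, the condition is that the restriction of \eqref{match} to each closed face of $\prod_iP_i$ be transverse to the product of the graphs, for all $p\leq q$. These faces are compact and finite in number, and the holonomies depend continuously on the metric for the $C^1$ topologies. This gives the openness.

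For the density, it suffices to approximate $g$, since any metric of $\G$ can play its role. Choose finitely many vector fields spanning the tangent bundle of each $N_i^-$. Let $\chi_i(v)$ be the composite of their flows, with independent times $v$. For small $v$, and on each stratum of $\prod_iP_i$, the map
\[
((\gamma_i),v)\longmapsto\bigl(\psi_i(\chi_i(v)(e_i^-\gamma_i)),\,e_{i+1}^+\gamma_{i+1}\bigr)_i
\]
is transverse to the product of the diagonals. By Sard's theorem, it remains so for almost every fixed $v$. Lemma~\ref{realize} realizes these holonomies by metrics tending to $g$ as $v\to0$.
\end{proof}

\begin{cor}
For every Morse-Bott function $f$ on $M$, the space $B\C(f,g')$ is homeomorphic to $M$ for all $g'$ in an open dense subset of $\G$. In particular, this holds for a $C^\infty$-dense set of metrics on $M$.
\end{cor}

\begin{proof}
Combine Proposition~\ref{generic} with Theorem~\ref{main}.
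\end{proof}

\section{Characterization of transversality}\label{seciff}

\begin{thm}\label{iff}
The following assertions are equivalent:
\begin{enumerate}
\item the pair $(f,g)$ is transverse;
\item $B\C(f,g')$ is homeomorphic to $M$ for every $g'$ in a $C^1$-neighbourhood of $g$ in $\G$;
\item $B\C(f,g')$ has covering dimension at most $n$ for every $g'$ in a $C^1$-neighbourhood of $g$ in $\G$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (1) implies (2) by Proposition~\ref{generic} and Theorem~\ref{main}, and (2) implies (3).

Assume that $(f,g)$ is not transverse. Take a trajectory which is not regular, and extend it to a maximal one. Write the domain of the latter as $[c_{q+1},c_{p-1}]$, and let $\gamma\in\T[p,q]$ be its restriction. Obstructions extend by zero, so $\gamma$ is not regular. Let $b$ be its number of breaks.

There are charts on the $N_i^\pm$, centred at the points of $\gamma$, in which each $Q_i$ is a linear subspace of $N_i^+\times N_i^-$. At an unbroken level, transport a chart by the flow. At a break, choose a chart on $A_i$. Then choose charts in which $W_i^s\cap N_i^+$ and $W_i^u\cap N_i^-$ are coordinate subspaces and the submersions $\omega$ and $\alpha$ are coordinate projections.

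Let $D_i$ be the derivative of $\psi_i$ at $0$ in these charts. Let $\theta$ be a cutoff function equal to $1$ near $0$, and put
\[
u_i(y)=\theta(y/\varepsilon)\bigl(\psi_i^{-1}(D_iy)-y\bigr).
\]
The $C^1$ norm of $u_i$ is $O(\varepsilon)$. Apply Lemma~\ref{realize} to the straight isotopy from the identity to $\mathrm{Id}+u_i$, reparametrized so as to be stationary near its ends. We obtain metrics $g'\in\G$, arbitrarily $C^1$-close to $g$, whose holonomies are equal to $D_i$ near $0$.

For such a metric, the trajectories near $\gamma$ with the same breaks are the solutions of a \textit{linear} system. It has $(n-1)(q-p)$ equations in $(n-1)(q-p+1)-b$ unknowns. Its equations are dependent, because $\gamma$ is not regular. So these trajectories contain a compact disk of dimension $n-b$.

The two ends of $\gamma$ lie in the open basins of a manifold of local maxima and of a manifold of local minima. If the disk is small, its elements therefore extend uniquely to morphisms with domain $[c_{q+1},c_{p-1}]$. The extension is continuous by Proposition~\ref{compact}. Each of these morphisms is critical at the same $b+2$ levels. By Proposition~\ref{points}, the product of the disk with an open simplex of dimension $b+1$ injects continuously into $B\C(f,g')$. So this space contains a cube of dimension $n+1$, and (3) fails.
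\end{proof}

\section{Pairwise transversality is not sufficient}\label{secexample}

The case $k=1$ of Definition~\ref{transverse} is the literal analogue of the Smale condition. It is called the weak Morse-Bott-Smale condition in \cite{BHN}.

\begin{thm}\label{example}
There are a Morse-Bott function $f$ and a metric $g'$ on the $3$-torus such that $W_i^u$ is transverse to $W_j^s$ for all $i,j$, and such that $B\C(f,g')$ has dimension at least $4$.
\end{thm}

\begin{proof}
On $(\R/2\pi\mathbb{Z})^3$ with the flat metric $g$, let
\[
f(x,y,z)=(\cos x+\cos y)(2+\cos z).
\]
This function is Morse-Bott, with critical values $6,2,0,-2,-6$. The point $A_1=(0,0,0)$ is the maximum and $A_5=(\pi,\pi,0)$ is the minimum. The points $A_2=(0,0,\pi)$ and $A_4=(\pi,\pi,\pi)$ have index $2$ and $1$. The set $A_3$ consists of the two circles $(0,\pi,z)$ and $(\pi,0,z)$, of index $1$.

The tori on which one coordinate equals $0$ or $\pi$ are invariant. Comparing dimensions, one sees that $W_2^u$ and $W_4^s$ are open in $\{z=\pi\}$. Likewise, the two components of $W_3^s$ are open in $\{x=0\}$ and $\{y=0\}$, and those of $W_3^u$ are open in $\{y=\pi\}$ and $\{x=\pi\}$. The sets $W_1^u$ and $W_5^s$ are open in $M$. So the only pair which is not transverse is $(W_2^u,W_4^s)$.

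Let $K=N_2^-\cap\{z=\pi\}$. This circle is equal to $W_2^u\cap N_2^-$ and contains $W_4^s\cap N_2^-$. Choose $m\in K$ with first coordinate $0$. Its orbit converges to $(0,\pi,\pi)\in A_3$. Take a tubular neighbourhood $K\times(-1,1)$ in $N_2^-$ and a smooth function $\theta:K\to[0,1]$ vanishing only at $m$. A small isotopy carries $K$ to the graph of $\varepsilon\theta$ and fixes $m$. Let $\chi$ be its final map, and let $g'$ be given by Lemma~\ref{realize}.

Since $\chi(K)\cap K=\{m\}$ and $m\notin W_4^s$, the new manifolds $W_2^u$ and $W_4^s$ are disjoint. For small $\varepsilon$, the circle $\chi(K)$ is still transverse to the compact curve $W_3^s\cap N_2^-$ of the flat metric. The intersection of $W_3^u$ and $W_4^s$ is unchanged. So all pairs are transverse for $g'$.

However, there are still orbits from $A_1$ to $A_2$, from $A_2$ to $(0,\pi,\pi)$, from $(0,\pi,\pi)$ to $A_4$, and from $A_4$ to $A_5$. By Proposition~\ref{points}, these four composable morphisms give an embedded $4$-simplex in $B\C(f,g')$.
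\end{proof}

The homeomorphism of Theorem~\ref{main} respects the levels of $f$, but the collars do not keep track of the unstable manifolds.

\begin{question}
Can $\Phi$ be chosen so that, for every $i$, it maps the classifying space of the full subcategory on $A_i\cup\dots\cup A_r$ onto $W_i^u\cup\dots\cup W_r^u$?
\end{question}

\section{Conclusion}

The transversality of all iterated fibre products is the condition which replaces the Smale condition in the Cohen-Jones-Segal theorem for Morse-Bott functions. It is generic, it implies the homeomorphism, and it is necessary for the homeomorphism to persist under $C^1$-small perturbations of the metric.

\end{document}
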